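# A short coupling proof of the sharp $L^p$ Poincaré inequality on convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the sharp bound $\mu_p\ge(\pi_p/d)^p$ for the first nontrivial Neumann eigenvalue of the $p$-Laplacian on a convex domain of diameter $d$. It covers every dimension and every $1<p<\infty$. We couple two densities optimally and perturb the coupling by one small random step. This gives an inequality that does not involve $p$, and Young's inequality turns it into the sharp bound. No slicing, rearrangement, eigenfunction or comparison principle is used.

## 1. Introduction

Throughout, $1<p<\infty$, and $\Omega\subset\mathbb R^n$ is a nonempty bounded open convex set of diameter $d$. Put

$$
\mu_p=\inf\left\{\frac{\int_\Omega|\nabla u|^p}{\int_\Omega|u|^p}\;:\;0\ne u\in W^{1,p}(\Omega),\ \int_\Omega|u|^{p-2}u=0\right\},
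$$

$$
\pi_p=\frac{2\pi\,(p-1)^{1/p}}{p\,\sin(\pi/p)},\qquad \lambda=\Big(\frac{\pi_p}{d}\Big)^p .
$$

**Theorem 1.** *For every $u\in W^{1,p}(\Omega)$,*

$$
\int_\Omega|\nabla u|^p\ \ge\ \lambda\,\min_{s\in\mathbb R}\int_\Omega|u-s|^p. \tag{1}
$$

*In particular, $\mu_p\ge(\pi_p/d)^p$.*

The last assertion follows from (1), because the constraint $\int_\Omega|u|^{p-2}u=0$ says that the convex function $s\mapsto\int_\Omega|u-s|^p$ has its minimum at $s=0$.

### Previous proofs

The case $p=2$ is due to Payne and Weinberger [14]; see also Bebendorf [4]. The case $p\ge2$ is the main theorem of Esposito, Nitsch and Trombetti [8], who combine the Payne–Weinberger slicing with a refined Pólya–Szegő inequality. Valtorta [15] proved the bound for all $p>1$ on manifolds of nonnegative Ricci curvature, by gradient comparison for eigenfunctions. Ferone, Nitsch and Trombetti [10] proved it for all $p>1$ with log-concave weights. Amato, Bucur and Fragalà [1] later obtained a sharp remainder term.

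The simplest earlier proof I know that covers $p>2$ is that of [10]. It has five parts:

1. A recursive bisection cuts $\Omega$ into thin convex pieces, each satisfying the constraint.
2. The Brunn–Minkowski inequality and error estimates replace each piece by a weighted interval.
3. After the weight is smoothed, one establishes the existence, Euler–Lagrange equation and nodal structure of a one-dimensional minimizer.
4. A comparison principle reduces the problem to exponential weights.
5. A Riccati equation settles the case of exponential weights.

Two more direct methods are known, but neither has given the theorem of [8]. Coupling [6] and the modulus-of-continuity method [3] treat $p=2$. The latter extends to $1<p\le2$ [2, 11], but Li and Wang remark that there seems to be no way to make it work for $p>2$ [11, §3]. The optimal transport argument of Brasco and Santambrogio [5] works for all $p$, but gives the non-sharp constant $2^{p-1}/d^p$.

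### What is new

The contribution of this paper is the proof. It needs none of parts 1–4 above, and from part 5 it keeps only an explicit integral for $\pi_p$. In their place is one lemma, proved in §2 by Taylor's formula. The proof also yields a stronger statement, Proposition 3, a sharp bound for the *sum* of two Rayleigh quotients. I have not found this bound in the literature.

Besides elementary calculus and integration theory, we use only the following textbook facts (see [9]).

- The probability measures on a compact subset of Euclidean space form a weakly compact set.
- A Lipschitz function is differentiable almost everywhere, and its gradient vanishes almost everywhere on each level set.
- Lipschitz functions are dense in $W^{1,p}(\Omega)$.

Several ideas are borrowed. Transport between the positive and negative parts of a function is used in [5]. The random step follows the rule of Metropolis et al. [13], and the two steps are coupled by reflection as in Lindvall and Rogers [12]. Chen and Wang [6] combined reflection with a suitable function of the distance to bound eigenvalues when $p=2$. Lemma 2 is similar in spirit to the "five gradients inequality" of [7]. Pairing a Riccati equation with Young's inequality, and splitting a function at a balanced level, are classical devices in the theory of Hardy inequalities.

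## 2. A coupling lemma

We write $z_+=\max\{z,0\}$. Supports are closed sets.

**Lemma 2.** *Let $f,g$ be Lipschitz probability densities on $\mathbb R^n$ with disjoint compact supports. Let $h$ be a $C^1$ function on an open interval that contains $|x-y|$ for all $x\in\operatorname{supp}f$ and $y\in\operatorname{supp}g$. Then there are random vectors $X,Y$, with densities $f,g$, such that*

$$
\mathbb E\Big[\,4h'(r)+h(r)\,e\cdot\big(\nabla\log f(X)-\nabla\log g(Y)\big)\Big]\ \ge\ 0, \tag{2}
$$

*where $r=|X-Y|$ and $e=(X-Y)/r$.*

**Proof.** Let $H'=h$ and $c(z)=H(|z|)$. The compact set $\operatorname{supp}f-\operatorname{supp}g$ does not contain $0$, so $c$ is $C^2$ in a neighbourhood of it. By weak compactness, among all joint laws with marginal densities $f$ and $g$ there is one that minimizes $\mathbb E\,c(X-Y)$. Let $(X,Y)$ have this law, and put
$$V=\nabla c(X-Y)=h(r)e.$$

Take $\xi$ uniform on the sphere $\{|\xi|=\sqrt n\}$ and $U$ uniform on $(0,1)$, with $(X,Y)$, $\xi$, $U$ independent. Thus $\xi$ is symmetric and has identity covariance. Let
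$$\eta=\xi-2(e\cdot\xi)e$$
be its mirror image. Reflections preserve the law of $\xi$, so $(X,Y,\eta,U)$ has the same law as $(X,Y,\xi,U)$. For $t>0$ define

$$
X_t=\begin{cases}X+t\xi&\text{if }Uf(X)\le f(X+t\xi),\\ X&\text{otherwise,}\end{cases}
\qquad
Y_t=\begin{cases}Y+t\eta&\text{if }Ug(Y)\le g(Y+t\eta),\\ Y&\text{otherwise.}\end{cases}
$$

*Step 1: the densities are unchanged.* For every bounded Borel function $\phi$,

$$
\mathbb E[\phi(X_t)-\phi(X)]=\mathbb E\int_{\mathbb R^n}\big(\phi(x+t\xi)-\phi(x)\big)\min\{f(x),f(x+t\xi)\}\,dx .
$$

The substitution $(x,\xi)\mapsto(x+t\xi,-\xi)$ preserves the measure and reverses the sign of the integrand, so the right side is zero. Hence $X_t$ has density $f$. Likewise $Y_t$ has density $g$.

Define the Taylor remainder $Q_t$ by
$$c(X_t-Y_t)-c(X-Y)=V\cdot(X_t-X)-V\cdot(Y_t-Y)+Q_t .$$
The minimality of $(X,Y)$ now gives

$$
\mathbb E[V\cdot(X_t-X)]-\mathbb E[V\cdot(Y_t-Y)]+\mathbb E\,Q_t\ \ge\ 0. \tag{3}
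$$

We divide by $t^2$ and compute the limit of each term as $t\downarrow0$.

*Step 2: the linear terms.* Given $(X,Y,\xi)$, the probability that $X$ does not move is

$$
\alpha_t=\frac{\big(f(X)-f(X+t\xi)\big)_+}{f(X)} .
$$

Put $W=\nabla\log f(X)$. Almost surely $\alpha_t/t\to(-W\cdot\xi)_+$. Moreover $\alpha_t/t\le\sqrt n\,\operatorname{Lip}(f)/f(X)$, and this bound is integrable because $\mathbb E[1/f(X)]$ is the volume of $\{f>0\}$. Since $V$ is bounded and $\mathbb E[V\cdot\xi]=0$, dominated convergence gives

$$
\frac{\mathbb E[V\cdot(X_t-X)]}{t^2}=\frac{\mathbb E[(V\cdot\xi)(1-\alpha_t)]}{t}\ \longrightarrow\ -\mathbb E\big[(V\cdot\xi)(-W\cdot\xi)_+\big].
$$

Average over $\xi$ and $-\xi$, and use $z_+-(-z)_+=z$. The limit becomes $\frac12\mathbb E[(V\cdot\xi)(W\cdot\xi)]=\frac12\mathbb E[V\cdot W]$. The same computation applies to $Y$, $g$ and $\eta$. Thus

$$
\frac{\mathbb E[V\cdot(X_t-X)]-\mathbb E[V\cdot(Y_t-Y)]}{t^2}\ \longrightarrow\ \frac12\,\mathbb E\big[V\cdot(\nabla\log f(X)-\nabla\log g(Y))\big]. \tag{4}
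$$

*Step 3: the remainder.* For small $t$, Taylor's formula gives $|Q_t|\le Ct^2$ with a deterministic constant $C$. By the bound on $\alpha_t$ and its analogue for $Y$, both points move with probability $1-O(t)$. When they do, $X_t-Y_t=(r+2t\,e\cdot\xi)\,e$, and so

$$
Q_t=H(r+2t\,e\cdot\xi)-H(r)-2t\,(e\cdot\xi)\,h(r)=2t^2h'(r)(e\cdot\xi)^2+o(t^2)
$$

uniformly. Therefore

$$
\frac{\mathbb E\,Q_t}{t^2}\ \longrightarrow\ 2\,\mathbb E\big[h'(r)(e\cdot\xi)^2\big]=2\,\mathbb E\,h'(r). \tag{5}
$$

Inserting (4) and (5) in (3) proves (2). $\square$

## 3. Two functions with disjoint supports

**Proposition 3.** *Let $a,b\ge0$ be Lipschitz functions on $\overline\Omega$ with disjoint supports, neither identically zero. Then*

$$
\frac{\int_\Omega|\nabla a|^p}{\int_\Omega a^p}+\frac{\int_\Omega|\nabla b|^p}{\int_\Omega b^p}\ \ge\ 2\lambda .
$$

**Proof.** *Choice of $h$.* Let $q=p/(p-1)$ and

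$$
T(z)=\int_z^\infty\frac{2\,ds}{\lambda+(p-1)|s|^q},\qquad z\in\mathbb R .
$$

Euler's integral $\int_0^\infty\frac{ds}{1+s^q}=\frac{\pi}{q\sin(\pi/q)}$ gives

$$
T(0)=\frac2\lambda\Big(\frac{\lambda}{p-1}\Big)^{1/q}\frac{\pi}{q\sin(\pi/q)}=\lambda^{-1/p}\pi_p=d .
$$

So $T$ is a decreasing $C^1$ diffeomorphism from $\mathbb R$ onto $(0,2d)$. Its inverse $h$ satisfies

$$
h\ge0\quad\text{and}\quad 2h'+(p-1)h^q=-\lambda\qquad\text{on }(0,d]. \tag{6}
$$

For example, when $p=2$ we have $h(r)=\frac\pi d\cot\frac{\pi r}{2d}$.

*Choice of $f$ and $g$.* Fix $k\ge1$ and let
$$w(x)=\min\{1,\ k\operatorname{dist}(x,\mathbb R^n\setminus\Omega)\}.$$
This function is Lipschitz, positive in $\Omega$ and zero outside. It is concave on $\Omega$, because the distance to the boundary of a convex set is the infimum of the distances to its supporting hyperplanes. Set

$$
f=\frac{w\,a^p}{\int_\Omega w\,a^p},\qquad g=\frac{w\,b^p}{\int_\Omega w\,b^p},
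$$

extended by zero outside $\Omega$. These are Lipschitz probability densities with disjoint supports in $\overline\Omega$. Let $X,Y$ be given by Lemma 2. Almost surely $X,Y\in\Omega$, $a(X)>0$, $b(Y)>0$ and $0<r\le d$.

*The estimate.* Put $A=|\nabla a(X)|/a(X)$ and $B=|\nabla b(Y)|/b(Y)$. Since $\log w$ is concave on $\Omega$,
$$e\cdot\big(\nabla\log w(X)-\nabla\log w(Y)\big)\le0 .$$
Using this, $h(r)\ge0$, and Young's inequality, we get

$$
h(r)\,e\cdot\big(\nabla\log f(X)-\nabla\log g(Y)\big)\ \le\ p\,h(r)(A+B)\ \le\ A^p+B^p+2(p-1)h(r)^q .
$$

Insert this in (2) and apply (6). The result is

$$
2\lambda\ \le\ \mathbb E A^p+\mathbb E B^p=\frac{\int_\Omega w\,|\nabla a|^p}{\int_\Omega w\,a^p}+\frac{\int_\Omega w\,|\nabla b|^p}{\int_\Omega w\,b^p}.
$$

Finally let $k\to\infty$, so that $w\uparrow1$ on $\Omega$. $\square$

## 4. Proof of Theorem 1

Both sides of (1) are continuous on $W^{1,p}(\Omega)$, so we may assume that $u$ is Lipschitz on $\overline\Omega$. Define

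$$
F(s)=\int_{\{u>s\}}\big(|\nabla u|^p-\lambda|u-s|^p\big),\qquad G(s)=\int_{\{u<s\}}\big(|\nabla u|^p-\lambda|u-s|^p\big).
$$

The integrand vanishes almost everywhere on $\{u=s\}$. Hence $F$ and $G$ are continuous, by dominated convergence, and
$$F(s)+G(s)=\int_\Omega|\nabla u|^p-\lambda\int_\Omega|u-s|^p .$$

Suppose that (1) fails, so that $F+G<0$ everywhere. At $s=\min u$ we have $F<0=G$, and at $s=\max u$ we have $G<0=F$. So there is an $s$ with $F(s)=G(s)$, and this common value is negative. By continuity, $F(s+\varepsilon)<0$ and $G(s-\varepsilon)<0$ for some $\varepsilon>0$.

This says that the functions
$$a=(u-s-\varepsilon)_+,\qquad b=(s-\varepsilon-u)_+$$
satisfy $\int_\Omega|\nabla a|^p<\lambda\int_\Omega a^p$ and $\int_\Omega|\nabla b|^p<\lambda\int_\Omega b^p$. In particular neither is identically zero. Their supports are disjoint, which contradicts Proposition 3. $\square$

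## 5. Remarks

**Sharpness.** It is classical that $\mu_p=(\pi_p/L)^p$ for an interval of length $L$; see [8, 10]. On the boxes $(0,L)\times(0,\varepsilon)^{n-1}$, test with functions of $x_1$ alone and let $\varepsilon\to0$. This shows that $\lambda$ cannot be increased in Theorem 1, in any dimension. By the argument of §4, the constant $2\lambda$ in Proposition 3 is then sharp too.

**Log-concave weights.** The same proof gives the weighted theorem of [10]: for Lipschitz $u$, inequality (1) holds with $dx$ replaced by $\omega\,dx$, for any log-concave $\omega\ge0$ on $\Omega$.

To see this, assume $\int_\Omega\omega>0$ and replace $\Omega$ by the interior of the convex set $\{\omega>0\}$. This changes no weighted integral and does not increase the diameter. Now $\omega$ is positive, bounded and locally Lipschitz. In §3 take, for large $k$,
$$w=\omega\,\min\big\{1,\ \big(k\operatorname{dist}(\cdot,\mathbb R^n\setminus\Omega)-1\big)_+\big\}.$$
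Then $w$ is Lipschitz with compact support in $\Omega$, the function $\log w$ is concave on the convex set $\{w>0\}$, and $w\uparrow\omega$. The rest of §§3–4 is unchanged.

## References

1. V. Amato, D. Bucur, I. Fragalà, *A sharp quantitative nonlinear Poincaré inequality on convex domains*, arXiv:2407.20373.
2. B. Andrews, *Moduli of continuity, isoperimetric profiles, and multi-point estimates in geometric heat equations*, Surveys in Differential Geometry 19 (2014), 1–47.
3. B. Andrews, J. Clutterbuck, *Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue*, Anal. PDE 6 (2013), 1013–1024.
4. M. Bebendorf, *A note on the Poincaré inequality for convex domains*, Z. Anal. Anwendungen 22 (2003), 751–756.
5. L. Brasco, F. Santambrogio, *A note on some Poincaré inequalities on convex sets by optimal transport methods*, arXiv:1601.00281.
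6. M.-F. Chen, F.-Y. Wang, *Application of coupling method to the first eigenvalue on manifold*, Sci. China Ser. A 37 (1994), 1–14.
7. G. De Philippis, A. R. Mészáros, F. Santambrogio, B. Velichkov, *BV estimates in optimal transportation and applications*, Arch. Ration. Mech. Anal. 219 (2016), 829–860.
8. L. Esposito, C. Nitsch, C. Trombetti, *Best constants in Poincaré inequalities for convex domains*, J. Convex Anal. 20 (2013), 253–264; arXiv:1110.2960.
9. L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.
10. V. Ferone, C. Nitsch, C. Trombetti, *A remark on optimal weighted Poincaré inequalities for convex domains*, Rend. Lincei Mat. Appl. 23 (2012), 467–475; arXiv:1207.0680.
11. X. Li, K. Wang, *Sharp lower bound for the first eigenvalue of the weighted $p$-Laplacian*, arXiv:1910.02295.
12. T. Lindvall, L. C. G. Rogers, *Coupling of multidimensional diffusions by reflection*, Ann. Probab. 14 (1986), 860–872.
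13. N. Metropolis, A. W. Rosenbluth, M. N. Rosenbluth, A. H. Teller, E. Teller, *Equation of state calculations by fast computing machines*, J. Chem. Phys. 21 (1953), 1087–1092.
14. L. E. Payne, H. F. Weinberger, *An optimal Poincaré inequality for convex domains*, Arch. Rational Mech. Anal. 5 (1960), 286–292.
15. D. Valtorta, *Sharp estimate on the first eigenvalue of the $p$-Laplacian*, Nonlinear Anal. 75 (2012), 4974–4994; arXiv:1102.0539.
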